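# Three nominees and the triangle inequality: a short proof that bounded randomness beats metric distortion 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Gao, Ramakrishnan and Wang proved that a voting rule can achieve metric distortion $3-\varepsilon$ by drawing uniformly from a deterministically chosen list of constant length. We prove this with two short lemmas. The list is an approximate equilibrium of a three-player nomination game. We bound its distortion by estimating one quantity from above and from below: the distance from a random voter to her favourite among three random entries. The proof uses no biased metrics, no mixing of rules, no pruning or veto process, and no bound on the distortion of individual candidates.

## 1. Introduction

An election has a finite set $V$ of voters and a finite set $C$ of candidates. Each voter $v$ has a strict ranking $\succ_v$ of $C$, and $x\succeq_v y$ means $x\succ_v y$ or $x=y$. A pseudometric $d$ on $V\cup C$ is *consistent* if $x\succ_v y$ implies $d(v,x)\le d(v,y)$. For a candidate $x$ and a lottery (probability distribution) $p$ on $C$, put
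$$\operatorname{cost}(x)=\frac1{|V|}\sum_{v\in V}d(v,x),\qquad \operatorname{cost}(p)=\sum_{x\in C}p(x)\operatorname{cost}(x).$$
The lottery $p$ has *distortion at most* $D$ if $\operatorname{cost}(p)\le D\min_x\operatorname{cost}(x)$ for every consistent $d$.

A *list* is a sequence of candidates, with repetitions allowed as in [1]. We identify a list with the lottery that draws a uniformly random entry.

The main theorem of Cai, Gao, Ramakrishnan and Wang [1] says that, for some absolute constants $N$ and $\varepsilon>0$, one can deterministically choose in every election a list of length $N$ with distortion at most $3-\varepsilon$. We prove the following explicit form. Throughout,
$$\rho=2+\tfrac{4\sqrt2}{9}<2.63 .$$

**Theorem.** *For every $N\ge 23000$ there is a deterministic rule that, in every election, outputs a list of length $N$ with distortion at most*
$$\rho+\frac{51}{\sqrt N}<2.97 .$$
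*For fixed $N$, the rule runs in polynomial time.*

Since this holds for every large $N$, it also gives the consequence noted in [1] for committees with repeated seats. The paper [1] obtains its result from a "Mixing Theorem" about a particular mixture of two rules. We do not need that statement, but the appendix derives it too.

### Previous results

The best distortion of a deterministic rule is $3$ [2, 3]. Charikar, Ramakrishnan, Wang and Wu [4] obtained $2.753$ with unrestricted lotteries, using the biased metrics of Charikar and Ramakrishnan [5]. Frank [6] and Ye [7] improved this to $5/2$. Shah [8] obtained about $2.136$. Cai, Frank, Hastings, Ramakrishnan, Wang and Ye [9] obtained $2.1248$, and also showed that stable $2$-lotteries have distortion $7/3$. These results do not bound the size of the support.

We know of three works that beat $3$ with bounded support.

- **The original proof [1]** mixes a sampled maximal lottery with a sampled stable lottery on a quasi-kernel. It uses biased metrics, a bound of $4+\sqrt{17}$ on the distortion of every candidate in a maximal lottery, a case distinction on the metric, and a choice of six parameters.
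- **Jia and Peng [10]** give the simplest previous proof we know. They show that $164$ entries suffice, and that $N$ entries give distortion $5/2+O(N^{-1/3})$. They start from the Frank–Ye inequalities for maximal lotteries and a continuous veto process. They then bound the distortion of every supported candidate, by truncating the veto lottery and importing the $4+\sqrt{17}$ bound. Finally they sample, and control the sampling error through biased metrics.
- **Seddighin and Seddighin [11]** show by a much longer argument that two candidates with possibly unequal probabilities suffice, for an extremely small $\varepsilon$.

One can also assemble a proof from the $7/3$ bound of [9], a bound on supported candidates, and the compression theorem of [10] (see the last remark of the appendix). That route needs the biased-metric framework and the potential-function analysis of [9], in addition to equilibrium existence and sampling.

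### What is new

Our proof needs only equilibrium existence, sampling, and Lemma 1 below. That lemma is the contribution, and it replaces all the other ingredients listed above. It rests on two observations.

1. After the slack in the triangle inequality is scaled to $[0,1]$, the trivial inequality $\min(\alpha,\beta,\gamma)\ge\alpha\beta\gamma$ is enough to beat $3$. The argument works directly in the given metric.
2. Sampling approximately preserves both equilibrium conditions: no candidate wins too often, and no *listed* candidate wins too rarely. If we keep both, every error is a small multiple of one average distance, which the same calculation bounds. So no bound on individual candidates is needed.

The gain is simplicity. The constants in our theorem are weaker than those of [10], and we do not settle the conjecture of [1] that a list of length two suffices.

**Borrowed ideas.** The exact equilibria of our game are the stable $2$-lotteries of [12, 13]. The symmetric form of the game is noted in [9]. That paper also bases its analysis on *stationarity*, which is identity (1) below at an exact equilibrium. Lemma 2 is the voter-by-voter sampling argument of Charikar, Ramakrishnan and Wang [14], applied to stable lotteries in [1]. We reprove it, keeping both sides of the estimate.

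**Results used.** We use two classical facts.

- *Nash's theorem* [15, Theorem 2]. A finite symmetric game has a mixed equilibrium in which all players use the same strategy.
- *The Dvoretzky–Kiefer–Wolfowitz (DKW) inequality*, with Massart's constant [16]. If $F_N$ is the empirical distribution function of $N$ independent samples from any distribution function $F$ on $\mathbb R$, then $\Pr[\sup|F_N-F|>z]\le2e^{-2Nz^2}$ for all $z>0$. Integrating over $z$ gives $\mathbb E\sup|F_N-F|\le\sqrt{\pi/(2N)}$.

The second fact serves only to improve the dependence on $N$. Section 3 ends with an elementary substitute.

## 2. The rule

Three players each nominate a candidate. A uniformly random voter $v$ picks her favourite nominee, and the player who nominated it wins. If several players nominated it, one of them is chosen uniformly at random to win.

For a lottery $p$, let $f_p(x)$ be the probability that a player who nominates $x$ wins when the other two nominate independent draws from $p$.

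Let $a,b,c$ be draws from $p$, independent of each other and of $v$. Let $w$ be $v$'s favourite among them. Then for every candidate $x$,
$$\Pr[w=x]=3\,p(x)f_p(x), \tag{1}$$
$$\Pr[x\succ_v b\text{ and }x\succ_v c]\le f_p(x). \tag{2}$$
Indeed, the event $w=x$ is the disjoint union, over the three players, of the events that this player nominates $x$ and wins. This gives (1). A nominee strictly preferred to both rivals always wins, which gives (2). Summing (1) over $x$ shows that $\sum_x p(x)f_p(x)=1/3$.

Define the *imbalance* of $p$ as the least $\delta\ge0$ such that
$$f_p(x)\le\tfrac13+\delta\ \text{ for all }x\in C,\qquad\quad f_p(x)\ge\tfrac13-\delta\ \text{ whenever }p(x)>0 .$$

> **Rule.** Among all lists of length $N$, output one of least imbalance, breaking ties lexicographically.

## 3. The proof

**Lemma 1.** *A lottery $p$ with imbalance $\delta<1/6$ has distortion at most $\rho+\dfrac{18\delta}{1-6\delta}$.*

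*Proof.* Fix a consistent $d$ and an optimal candidate $o$. Draw $v,a,b,c,w$ as above, and put
$$r_v=d(v,o),\qquad \mathrm{OPT}=\mathbb E\,r_v,\qquad X=\mathbb E\,d(o,a).$$
We estimate $\mathbb E\,d(v,w)$ in two ways.

*From above.* Let $A$ be the event that $o\succ_v b$ and $o\succ_v c$. If $A$ fails, then $w\succeq_v o$, so $d(v,w)\le r_v$. If $A$ holds, we still have $d(v,w)\le d(v,a)\le r_v+d(o,a)$. The draw $a$ is independent of $A$, and $\Pr[A]\le\frac13+\delta$ by (2). Hence
$$\mathbb E\,d(v,w)\le \mathrm{OPT}+\left(\tfrac13+\delta\right)X. \tag{3}$$

*From below.* The triangle inequality gives $|d(v,x)-d(o,x)|\le r_v$. So we can write
$$d(v,x)=d(o,x)+r_v\,\bigl(2u_v(x)-1\bigr)\qquad\text{with }u_v(x)\in[0,1],$$
taking $u_v(x)=0$ if $r_v=0$. With $U_v=\sum_x p(x)u_v(x)$, this gives
$$\operatorname{cost}(p)=X+\mathbb E\bigl[r_v(2U_v-1)\bigr]. \tag{4}$$
Since $w$ is one of $a,b,c$, we have $u_v(w)\ge u_v(a)u_v(b)u_v(c)$. Given $v$, this product has expectation $U_v^3$. Therefore
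$$\mathbb E\,d(v,w)\ge \mathbb E\,d(o,w)+\mathbb E\bigl[r_v(2U_v^3-1)\bigr]. \tag{5}$$
By (1), $\Pr[w=x]\ge(1-3\delta)p(x)$ for every $x$, so
$$\mathbb E\,d(o,w)\ge(1-3\delta)X. \tag{6}$$

*Comparison.* Together, (3), (5) and (6) give $\left(\frac23-4\delta\right)X\le 2\,\mathbb E[r_v(1-U_v^3)]$, that is,
$$(1-6\delta)X\le 3\,\mathbb E\bigl[r_v(1-U_v^3)\bigr]. \tag{7}$$
In particular, $X\le 3\,\mathrm{OPT}/(1-6\delta)$. Substituting (7) into (4),
$$\operatorname{cost}(p)\le \mathbb E\bigl[r_v\,(2+2U_v-3U_v^3)\bigr]+6\delta X .$$
The maximum of $2+2t-3t^3$ on $[0,1]$ is $\rho$, attained at $t=\sqrt2/3$. So the first term is at most $\rho\,\mathrm{OPT}$, and the second is at most $\frac{18\delta}{1-6\delta}\,\mathrm{OPT}$. ∎

**Lemma 2.** *In every election and for every $N\ge1$, some list of length $N$ has imbalance at most $\sqrt{2\pi/N}$.*

*Proof.* By Nash's theorem, the game has a symmetric equilibrium $p$. Every candidate in the support of $p$ maximizes $f_p$, and the $p$-average of $f_p$ is $1/3$. So $p$ has imbalance $0$.

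Let $q$ be a list of $N$ independent draws from $p$. For a voter $v$, let $\Delta_v$ be the maximum of $|q(B)-p(B)|$ over all bottom segments $B$ of her ranking. Numbering the candidates in her order, the DKW inequality gives $\mathbb E\,\Delta_v\le\sqrt{\pi/(2N)}$. By linearity of expectation, we can fix a list $q$, with all entries in the support of $p$, such that
$$\frac1{|V|}\sum_{v}\Delta_v\le\sqrt{\frac{\pi}{2N}} .$$

Now fix $v$ and $x$. Let $s$ and $t$ be the $p$-masses of the bottom segments $\{y:x\succ_v y\}$ and $\{y:x\succeq_v y\}$. Split according to whether zero, one or two rivals also nominate $x$. Given $v$, the player nominating $x$ then wins with probability
$$s^2+\tfrac12\cdot2s(t-s)+\tfrac13(t-s)^2=\tfrac13\,(s^2+st+t^2).$$
On $[0,1]^2$, both partial derivatives of this expression lie in $[0,1]$. So replacing $p$ by $q$ changes it by at most $2\Delta_v$. Averaging over voters,
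$$|f_q(x)-f_p(x)|\le\sqrt{2\pi/N}\qquad\text{for every }x\in C.$$
Since $p$ has imbalance $0$ and its support contains that of $q$, the lemma follows. ∎

**Proof of the Theorem.** Let $N\ge23000$. By Lemma 2, the list chosen by the rule has imbalance $\delta\le\sqrt{2\pi/N}<1/60$. By Lemma 1, its distortion is at most
$$\rho+20\delta\le\rho+51/\sqrt N<2.97 .$$
There are $|C|^N$ lists. The imbalance of each can be computed exactly in polynomial time from the formula $\frac13(s^2+st+t^2)$. ∎

**Remark (doing without DKW).** For the theorem of [1], any bound on $\mathbb E\,\Delta_v$ that depends only on $N$ and tends to $0$ is enough. Here is an elementary one.

Fix $v$ and let $M=\lceil N^{1/4}\rceil$. For $0\le j\le M$, let $B_j$ be the smallest bottom segment, and $T_j$ the smallest top segment, of $p$-mass at least $j/M$. Any bottom segment $B$ contains $B_j$ for $j=\lfloor Mp(B)\rfloor$, so
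$$p(B)-q(B)\le 1/M+|p(B_j)-q(B_j)|.$$
The same argument for the top segment $C\setminus B$ bounds $q(B)-p(B)$. The sets $B_0$ and $T_0$ are empty. Each of the other $2M$ sets $S$ satisfies $\mathbb E|p(S)-q(S)|\le1/(2\sqrt N)$, because $q(S)$ has mean $p(S)$ and variance at most $1/(4N)$. Hence
$$\mathbb E\,\Delta_v\le 1/M+M/\sqrt N\le3N^{-1/4}.$$
This gives distortion below $2.97$ for a larger absolute constant $N$, with Nash's theorem as the only cited result.

## Appendix. The particular mixture of Cai, Gao, Ramakrishnan and Wang

Nothing above depends on this appendix. We show that the same calculation proves the Mixing Theorem of [1] as stated there.

Let $f^{k}_p(x)$ be the winning probability in the nomination game with $k$ rivals, so that $f^2_p=f_p$. The notions used in [1] are as follows.

- A *stable $k$-lottery* $p$ satisfies $f^k_p(x)\le\frac1{k+1}$ for all $x$. For $k=1$ it is called a *maximal lottery*.
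- An *$\varepsilon$-RepApx stable $k$-lottery* $q$ has support inside that of a stable $k$-lottery, and satisfies $f^k_q(x)\le\frac1{k+1}+\varepsilon$ for all $x$.
- For $\theta\in(\frac12,1]$, draw an arc $x\to y$ when at least a $\theta$ fraction of voters prefer $x$ to $y$. Keep only a quasi-kernel, that is, an independent set from which every candidate is reachable in at most two steps. An *$(\varepsilon,k,\theta)$-RepApx pruned lottery* is an $\varepsilon$-RepApx stable $k$-lottery on the kept candidates.

The Mixing Theorem asserts that, for some $k$ and some $\mu,\tilde\beta,\varepsilon_1,\varepsilon_2\in(0,1)$, the following rule has distortion strictly below $3$. With probability $\mu$, it runs an $\varepsilon_1^2$-RepApx maximal lottery. Otherwise it runs an $(\varepsilon_2,k,\frac12+\tilde\beta)$-RepApx pruned lottery.

**Proposition.** *With $k=2$, $\tilde\beta=\frac12$, $\mu=\frac1{100}$ and $\varepsilon_1=\varepsilon_2=\frac1{1000}$, this rule has distortion at most $2.84$.*

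*Proof.* RepApx lotteries satisfy only the upper equilibrium condition, so here we do need to bound individual candidates.

*Supported candidates.* Let $p$ be a stable $k$-lottery with $k\in\{1,2\}$, and define $o$, $\mathrm{OPT}$ and $X$ as in Lemma 1. The $p$-average of $f^k_p$ is $\frac1{k+1}$, so $f_p^k=\frac1{k+1}$ on the support of $p$. As in (1), a random voter's favourite $w$ among $k+1$ draws therefore has distribution $p$. The argument for (3), with $k$ rivals in place of $b,c$, gives
$$X=\mathbb E\,d(o,w)\le\mathrm{OPT}+\mathbb E\,d(v,w)\le2\,\mathrm{OPT}+\frac X{k+1}.$$
Hence $\operatorname{cost}(p)\le\mathrm{OPT}+X\le(3+2/k)\,\mathrm{OPT}$.

Let $x$ be in the support of $p$, and let $a\sim p$. Then $\Pr[x\succeq_v a]\ge f^k_p(x)=\frac1{k+1}$. On this event, $d(o,x)\le d(v,o)+d(v,a)$. Taking expectations,
$$d(o,x)\le(k+1)\bigl(\mathrm{OPT}+\operatorname{cost}(p)\bigr)\le15\,\mathrm{OPT}. \tag{8}$$
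In particular, every RepApx maximal lottery has distortion at most $16$.

*The stable component.* Let $q$ be an $\varepsilon$-RepApx stable $2$-lottery, and use the notation of Lemma 1 for $q$. Then (3) holds with $\delta=\varepsilon$, and (4) and (5) hold for any lottery.

By (1), the numbers $(1+3\varepsilon)q(x)-\Pr[w=x]$ are nonnegative. They vanish off the support of $q$ and sum to $3\varepsilon$. So (8) gives, in place of (6),
$$\mathbb E\,d(o,w)\ge(1+3\varepsilon)X-45\varepsilon\,\mathrm{OPT}.$$
Together with (3) and (5), this yields
$$\tfrac23X\le2\,\mathbb E\bigl[r_v(1-U_v^3)\bigr]+45\varepsilon\,\mathrm{OPT}.$$
By (4), $q$ has distortion at most $\rho+68\varepsilon$, which is below $2.7$ for $\varepsilon=\frac1{1000}$.

*Pruning and mixing.* For $\theta=1$, every arc is a unanimous preference. So pruning does not change the optimal cost, and the pruned lottery has distortion at most $2.7$ in the full election. The mixture has distortion at most $0.01\cdot16+0.99\cdot2.7<2.84$. ∎

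**Remark (a shorter list from heavier tools).** If one wants a short list rather than a short proof, (8) can be combined with two cited results.

- Stable $2$-lotteries have distortion at most $7/3$ [9].
- If a lottery has distortion at most $D$ and every candidate in its support has distortion at most $H$, then some list of length $N$ has distortion at most $D+(H+1)\sqrt{\pi/(8N)}$ [10].

For a stable $2$-lottery, the first inequality in (8) gives $H\le1+3(1+\frac73)=11$. Taking $N=128$ gives distortion at most $\frac73+\frac38\sqrt\pi<2.999$. This lowers the list length $164$ of [10] to $128$.
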